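\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\B}{\mathcal B}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Localization length of the correlated Kronig-Penney model in all energy bands}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the localization length of the Kronig-Penney model with self- and cross-correlated compositional and structural disorder, without assuming that the spacings fluctuate little on the scale of the wavelength. Its inverse is a structure factor of the barriers in which the lattice phase is replaced by the Bloch phase. We prove an error bound that is uniform over all bands, and we resolve every band edge and band centre. The transparency windows produced by correlated spacings are shown to fill up in high bands and eventually to disappear.
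\end{abstract}

Pacs numbers: 73.20.Jc, 73.20.Fz, 71.23.An
\bigskip

Correlations in a one-dimensional random potential can suppress backscattering in chosen intervals of energy \cite{IK99,IKU01}. The effect has been seen in microwave guides \cite{Kuh00} and is reviewed in \cite{IKM12}. A basic model for it is the Kronig-Penney (KP) chain, with barrier strengths $U+u_n$ and spacings $1+\Delta_n$. For this chain Hern\'andez Herrej\'on, Izrailev and Tessieri \cite{HIT08,HIT10} found the inverse localization length
\begin{equation}
\lambda\simeq\frac{S_V(2\gamma)}{8\sin^2\gamma},\qquad
V_n=\frac{\sin q}{q}\,u_n-Ue^{i\gamma}\Delta_n .
\label{hit}
\end{equation}
Here $q$ is the wavenumber, $\gamma$ is the Bloch phase, and
$S_X(\xi)=\lim_N N^{-1}\av{|\sum_{n=0}^{N-1}X_ne^{i\xi n}|^2}$ denotes the power spectrum of a sequence $X_n$.

Formula (\ref{hit}) comes from an expansion in $q\Delta_n$. However weak the disorder is, it therefore describes only finitely many of the infinitely many bands. It also fails at band edges and centres, which were analysed in \cite{HIT10} for uncorrelated disorder under the same low-energy condition. Rigorous results with correlations, including edges and centre, are available for the Anderson model \cite{CS95,SS08}, which has one band and no structural disorder. Independent scatterers with strongly random phases were treated in \cite{SSS04}. For correlated positions, the expansion in the barrier strength begins with the ordinary structure factor and has been carried to fourth order \cite{YVT26}. That expansion does not cover barriers of finite strength in the low bands.

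In this paper we prove that both regimes, and everything between them, are described by
\begin{equation}
\Lambda=\frac1{8q^2}\lim_{N\to\infty}\frac1N\Big\langle\Big|\sum_{n=0}^{N-1}
\Big(U+\frac{\sin q}{\sin\gamma}\,u_n\Big)e^{2i(\gamma n+qa_n)}\Big|^2\Big\rangle ,
\label{main}
\end{equation}
where $a_n$ is the displacement of the $n$-th barrier. Theorem~1 bounds $\lambda-\Lambda$ uniformly in the energy. Theorem~2 locates all the resonances at which (\ref{main}) has to be replaced and gives $\lambda$ at each of them. We then use these results to follow a transparency window through the bands.

We consider the equation
\[
-\psi''+\sum_n(U+u_n)\,\delta(x-n-a_n)\,\psi=q^2\psi,\qquad \Delta_n=a_{n+1}-a_n .
\]
As in the constructions of \cite{IK99,IKM12}, the disorder is obtained by filtering white noise,
\begin{equation}
\begin{pmatrix}u_n/U\\ \Delta_n\end{pmatrix}=\sigma\sum_{k=-\infty}^{\infty}g_k\,\zeta_{n-k}.
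\label{filter}
\end{equation}
The $\zeta_j$ are independent, identically distributed vectors. Their components are independent and bounded, with zero mean, unit variance and densities of bounded variation (uniform, for instance). The real two-row matrices $g_k$ decay faster than any power of $k$. Self- and cross-correlations are otherwise free, and the power spectra may vanish on whole intervals. We assume that the filter is one-sided ($g_k=0$ for $k<0$), or that
\begin{equation}
\sum_k g_k\,v=(0,1)^T\quad\text{for some vector }v.
\tag{H}
\end{equation}
Condition (H) says that the spacings have zero-frequency power which is not completely correlated with $u_n$. One-sided filters include displacements $a_n$ of bounded variance.

We allow all $q\ge q_0$, $0<U\le U_0$ and $0<\sigma\le\sigma_0$, where $q_0>0$ and $U_0$ are arbitrary and $\sigma_0$ keeps the spacings positive. Put
\[
\beta=\frac U{2q},\qquad b_n=\frac{u_n}{2q},\qquad \kappa=\min(q^2\sigma^2,1),\qquad s=\beta\sqrt\kappa .
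\]
The backscattering amplitude $s$ is the only quantity assumed to be small. Since $s\le U\sigma/2$ and $s\le U/2q$, this includes weak disorder at every energy and strong disorder at high energy. The symbols $O$, $\lesssim$ and $\asymp$ involve constants independent of $q,U,\sigma$. We write $x\ll y$ if $x/y\to0$ as $s\to0$, and $O(s^\infty)$ for terms smaller than every power of $s$. Note that
$|b_n|\lesssim s\le\beta\lesssim1$, $s^2\lesssim\kappa$, $\sigma\lesssim\sqrt\kappa$ and $q\sigma\lesssim1/s$.

Let $\psi^\pm$ be the amplitudes of the two plane waves just before a barrier. They are propagated by
\begin{gather*}
T_n=e^{q(1+\Delta_n)J}K(\beta+b_n),\qquad K(x)=1+x(Y-J),\\
J=\begin{pmatrix}i&0\\0&-i\end{pmatrix},\qquad Y=\begin{pmatrix}0&-i\\ i&0\end{pmatrix},
\end{gather*}
and $\lambda=\lim N^{-1}\av{\ln\|T_{N-1}\cdots T_0\|}$. These matrices belong to $SU(1,1)$ and act on $z=\psi^+/\psi^-$ as automorphisms of the unit disc. Using $JY=-YJ$ and $K(x+x')=K(x)K(x')$, one finds
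\begin{gather}
e^{-qJ/2}T_ne^{qJ/2}=e^{q\Delta_nJ}\,(\cos\gamma+\delta J+\beta Y)\,\big[1+b_n(e^{-qJ}Y-J)\big],
\label{mid}\\
\cos\gamma=\cos q+\beta\sin q,\qquad \delta=\sin q-\beta\cos q,\qquad \sin^2\gamma=\delta^2-\beta^2 .\nonumber
\end{gather}
In a gap $\sin^2\gamma$ is negative. In a band we give $\sin\gamma$ the sign of $\delta$; this convention is part of (\ref{main}).

We now remove the periodic potential by a canonical transformation, as in \cite{IKU01,HIT08}, but without expanding in $q\Delta_n$. Conjugation by $H_t=e^{tJY/2}$ fixes $JY$ and sends
\[
J\mapsto J\cosh t-Y\sinh t,\qquad Y\mapsto Y\cosh t-J\sinh t .
\]
Choose $\cosh t=\delta/\sin\gamma$ and $\sinh t=\beta/\sin\gamma$, and put $\rho=\sin q/\sin\gamma$. The middle factor of (\ref{mid}) becomes $e^{\gamma J}$. The identities
\begin{equation}
\delta+\beta\cos q=\sin q,\qquad \beta+\delta\cos q=\sin q\cos\gamma
\label{ident}
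\end{equation}
show that $e^{-qJ}Y-J$ becomes $\rho(e^{-\gamma J}Y-J)$. With $Q=e^{qJ/2}H_te^{-\gamma J/2}$ we therefore have, exactly, $Q^{-1}T_nQ=e^{(\gamma+q\Delta_n)J}k_n$, where
\begin{equation}
k_n=\Big\{1+\sin(q\Delta_n)\,e^{-q\Delta_nJ}\big[(\cosh t-1)J-\sinh t\;e^{-\gamma J}Y\big]\Big\}K(\rho b_n).
\label{kick}
\end{equation}
The motion of $z$ is thus a small kick followed by a rotation of arbitrary size,
\begin{equation}
z_{n+1}=e^{i\phi_n}k_n(z_n),\qquad k_n(z)=e^{i\omega_n}\frac{z+r_n}{1+\bar r_nz},\qquad |r_n|,|\omega_n|\lesssim\epsilon .
\label{map}
\end{equation}
In this \emph{Bloch frame}, $\phi_n=2\gamma+2q\Delta_n$ and $\epsilon=s/|\sin\gamma|$. The off-diagonal entry of (\ref{kick}) gives
\begin{equation}
r_n=-ir_n'+O(\epsilon^2),\qquad
r_n'=\rho b_n-\frac{\beta}{\sin\gamma}\,e^{-i(\gamma+q\Delta_n)}\sin(q\Delta_n).
\label{rprime}
\end{equation}
For small $\beta$ the original \emph{plane-wave frame} also has the form (\ref{map}), with $\phi_n=2q+2q\Delta_n$, $\epsilon=\beta$ and $r_n=-i(\beta+b_n)+O(\beta^2)$.

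In either frame we define the single-scattering sum
\[
\B[r]=\lim_{N\to\infty}\frac1{2N}\Big\langle\Big|\sum_{n=0}^{N-1}r_nE_n\Big|^2\Big\rangle,\qquad E_n=e^{-i(\phi_0+\dots+\phi_{n-1})}.
\]
In the Bloch frame $\Lambda=\B[\beta+\rho b]$. Direct substitution shows that $(\beta+\rho b_n-r_n')E_n$ is a constant multiple of $E_{n+1}-E_n$, whose partial sums are bounded. Hence
\begin{equation}
\Lambda=\B[r'].
\label{LB}
\end{equation}
In the plane-wave frame, $\B[\beta+b]$ is the ordinary structure factor
\begin{equation}
\Lambda_0=\frac1{8q^2}\sum_k\big\langle(U+u_0)(U+u_k)\,e^{2iq(k+a_k-a_0)}\big\rangle .
\label{L0}
\end{equation}

Before averaging we must deal with one difficulty. For a two-sided filter, $z_n$ depends on all the $\zeta_j$, including future ones, and its sensitivity to distant changes is unbounded. We introduce a very weak damping and show that it does not affect $\lambda$. The argument combines the Thouless formula, in the subharmonic form of \cite{CrS83}, with an estimate of Wegner type \cite{Weg81}.

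Let $\lambda(w)$ be the Lyapunov exponent of ${\rm diag}(w,1)\,T_n$, so that $\lambda(1)=\lambda$. For $w=e^{-\eta}$ with $0<\eta<1$, the map $z\mapsto wT_n(z)$ takes values in $|z|\le w$ and contracts the hyperbolic metric by the factor $w$. It has a unique stationary solution $z_n$, determined by $T_{n-1},T_{n-2},\dots$, and
\[
\lambda(w)=\av{\ln|(T_0)_{21}z_0+(T_0)_{22}|}.
\]
Changing every $T_n$ by at most $x$ moves each image by $O(x/\eta)$ in the hyperbolic metric. It therefore changes $z_n$ and $\lambda(w)$ by $O(x/\eta^2)$.

Next take complex $w$ and start from $\psi^\pm_0=1$. Then $z_N(w)$ is a Blaschke product of degree $N$, so the polynomial $\psi_N^+-\psi_N^-$ has its $N$ zeros on the unit circle. For fixed $|w|\ne0,1$ the point $z_N$ stays away from that circle, and the modulus of the polynomial is comparable with the norm of the matrix product, uniformly in $N$. If $\nu$ is a weak limit of the averaged distribution of the zeros, it follows that
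\[
\lambda(w)={\rm const}+\int\ln|w-e^{i\theta}|\,d\nu(\theta).
\]
Both sides are subharmonic, so the identity extends to $|w|=1$. Consequently
\begin{equation}
\lambda(e^{-\eta})-\lambda=-\frac\eta2+\frac12\int\ln\Big[1+\frac{\sinh^2(\eta/2)}{\sin^2(\theta/2)}\Big]d\nu(\theta),
\label{thouless}
\end{equation}
and this tends to zero with $\eta$ by dominated convergence.

Under (H) we can give a rate. Let $\Theta_L(\theta)$ be the continuous argument of $z_L(e^{i\theta})$. It is obtained by composing $L$ increasing lifted circle maps. Each contains the additive term $2q\Delta_n+\theta$ and has a bounded derivative with respect to $b_n$. The zeros occur where $\Theta_N$ crosses a multiple of $2\pi$. Changing the initial angle alters the total increment of a composition by at most $2\pi$, so cutting the chain into blocks of length $L$ gives
\[
2\pi\,\nu\big((-\theta,\theta)\big)\le L^{-1}\big[\av{\Theta_L(\theta)-\Theta_L(-\theta)}+4\pi\big].
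\]
Add $xv$, with $x=2\theta/q\sigma$, to every $\zeta_j$ with $-L_0\le j\le L+L_0$. If the constant $L_0$ is large enough, (H) implies that each of the $L$ maps is raised by at least $q\sigma x=2\theta$. Thus $\Theta_L(\theta)$ does not exceed the value of $\Theta_L(-\theta)$ in the shifted sample. The shift changes the law of the sample by $O(Lx)$ in total variation. For $x\le1$, the possible values of $\Theta_L(-\theta)$ lie in an interval of length $O(L(1+q\sigma))$. Hence $\nu((-\theta,\theta))\lesssim L\theta/s+1/L$, and the choice $L\asymp(s/\theta)^{1/2}$ gives
\[
\nu\big((-\theta,\theta)\big)\lesssim(\theta/s)^{1/2}.
\]
This bound is trivial when $\theta\gtrsim s$. By (\ref{thouless}), $|\lambda(e^{-\eta})-\lambda|\lesssim(\eta/s)^{1/2}$.

Now fix $0<\alpha\le1/100$ and an even integer $R\asymp s^{-\alpha}$. Under (H) we take $\eta=s^{12}$, cut the filter at $|k|\le R/2$, and relabel the $\zeta_j$ so that $T_n$ depends only on $\zeta_{n-R},\dots,\zeta_n$. The cut changes $T_n$, and therefore $z_n$ and $\lambda(w)$, by $O(s^\infty)$. For a one-sided filter we take $\eta\le s^{12}$ so small that (\ref{thouless}) is $O(s^4)$. In that case we keep the exact $z_n$ and cut the filter at $k\le R$ only in the coefficients of the map.

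All frames used below have $\|Q\|^2\lesssim1/s$ and $s\lesssim\epsilon\lesssim s^{1/3}$. In each of them we thus have a stationary sequence with $|z_n|\le1$, such that $z_n$ is independent of $\zeta_n,\zeta_{n+1},\dots$ and (\ref{map}) holds up to $O(s^4)$. A kick multiplies $|\psi^-|$ by $|1+\bar rz|/\sqrt{1-|r|^2}$, so
\begin{equation}
\lambda=\tfrac12\av{|r_0|^2}+\Re\av{\bar r_0z_0-\tfrac12\bar r_0^2z_0^2}+O(\epsilon^3).
\label{lyap}
\end{equation}

The rotations can be made independent by Gordin's decomposition \cite{Gor69}. Let $g_k^\Delta$ be the second row of the cut filter and $G=\sum_kg_k^\Delta$. Then
\[
\Delta_n=\sigma G\zeta_n+h_n-h_{n+1},\qquad h_n=\sigma\sum_{k=1}^R\sum_{l\ge k}g^\Delta_l\,\zeta_{n-k}.
\]
Multiply $z_n$ and $r_n$ by $e^{2iqh_n}$. This preserves all the properties just listed, as well as $\B$, and it replaces $\Delta_n$ in $\phi_n$ by $\sigma G\zeta_n$. We write
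\[
\Phi_j=\phi_{-1}+\dots+\phi_{-j},\qquad \chi_m=\av{e^{im\phi_0}},\qquad d_m=|1-\chi_m|.
\]
If the full filter has $G\ne0$, as it does under (H), the characteristic function $\varphi=\av{e^{2imq\sigma G\zeta}}$ obeys $1-|\varphi|\gtrsim\kappa$ and $|1-\varphi|\lesssim\kappa$. In the Bloch frame this yields
\begin{equation}
d_m\gtrsim\kappa+|\sin m\gamma|\qquad(m=1,2),
\label{dm}
\end{equation}
and in the plane-wave frame $d_m\gtrsim\kappa$. If $G=0$, then $d_m=2|\sin m\gamma|+O(s^\infty)$ in the Bloch frame.

The correlators $C_j=\av{\bar r_0e^{i\Phi_j}r_{-j}}$ factorize for $j>R$ as $C_j=P\chi_1^{j-R-1}P'$, where $P=\av{\bar r_0e^{i\Phi_R}}$ and $P'=\av{e^{i\phi_0}r_0}$. Therefore
\begin{equation}
\B[r]=\tfrac12\av{|r_0|^2}+\Re\Big[\sum_{j=1}^RC_j+\frac{PP'}{1-\chi_1}\Big].
\label{finite}
\end{equation}
For the full filter, comparison with a cut of range $j-1$ shows that $C_{j+1}-\chi_1C_j$ is bounded by a fixed power of $1/s$ times an arbitrary negative power of $j$. Hence the limits defining $\Lambda$ and $\Lambda_0$ exist whenever $d_1\gtrsim s^2$, and the cut changes them only by $O(s^\infty)$.

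We can now perform the average. We follow the scheme of \cite{PF92,CS95}, written for the moments $Z_m=\av{z_0^m}$ as in \cite{Ber74}, but we keep the random rotations exactly. Put $y^{(-1)}=r$, $y^{(0)}=i\omega$ and $y^{(1)}=-\bar r$. Iteration of (\ref{map}) gives, for fixed $m\ge1$,
\[
z_0^m=e^{im\Phi_R}z_{-R}^m+m\sum_{j=1}^R\sum_{l=-1}^1e^{im\Phi_j}y^{(l)}_{-j}\,z_{-j}^{m+l}+O(R\epsilon^2).
\]
In the double sum we replace $z_{-j}$ by $e^{i(\Phi_{j+R}-\Phi_j)}z_{-j-R}+O(R\epsilon)$. Let $F$ be a bounded function of $\zeta_{-R},\dots,\zeta_0$. After multiplication by $F$, each remaining $z$ is independent of its coefficient, and so
\begin{align}
\av{Fz_0^m}={}&\av{Fe^{im\Phi_R}}Z_m\nonumber\\
&+m\sum_{j,l}\big\langle Fy^{(l)}_{-j}\,e^{im\Phi_j+i(m+l)(\Phi_{j+R}-\Phi_j)}\big\rangle Z_{m+l}+O(R^2\epsilon^2).
\label{avg}
\end{align}
We shall apply this with $F=y_0^{(l')}$ and $F=e^{im'\phi_0}y_0^{(l')}$, in which case the error is $O(R^2\epsilon^3)$. Let $p_1$ bound the resulting coefficients in the first line, and also $P'$. Let $p_2\ge\epsilon^2$ bound the sums over $j$ in the second line. One may always take $p_1=\epsilon$ and $p_2=R\epsilon^2$.

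Stationarity, $Z_m=\av{e^{im\phi_0}k_0(z_0)^m}+O(s^4)$, together with (\ref{avg}) gives
\begin{equation}
|Z_m|\lesssim\frac{p_1+p_2}{d_m},\qquad
(1-\chi_1)Z_1=P'+O\big(p_1(|Z_1|+|Z_2|)+p_2\big).
\label{Z}
\end{equation}
Inserting (\ref{avg}) in (\ref{lyap}), we get
\[
\lambda=\tfrac12\av{|r_0|^2}+\Re\Big[\sum_{j=1}^RC_j+PZ_1\Big]+O\big(p_2(|Z_1|+|Z_2|)+R^2\epsilon^3\big).
\]
Comparison with (\ref{finite}) yields the basic estimate
\begin{equation}
|\lambda-\B[r]|\lesssim\Big(\frac{p_1^2}{d_1}+p_2\Big)(|Z_1|+|Z_2|)+\frac{p_1p_2}{d_1}+R^2\epsilon^3 .
\label{basic}
\end{equation}

Suppose that $|\sin2\gamma|$ is bounded below. In the Bloch frame we then have $\epsilon\asymp s$ and $d_1,d_2\gtrsim1$, whatever the value of $q\sigma$. Equations (\ref{Z}) and (\ref{basic}) give $\lambda=\B[r]+O(R^2s^3)$. Equations (\ref{rprime}), (\ref{LB}) and (\ref{finite}) give $\B[r]=\Lambda+O(Rs^3)$. Since $\alpha$ can be taken arbitrarily small, we arrive at the main result.

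\medskip\noindent{\bf Theorem 1.} \emph{Let the filter be one-sided or satisfy} (H). \emph{For all $\tau,d_0>0$ there are $s_0,C>0$, independent of $q$, $U$ and $\sigma$, such that}
\begin{equation}
|\lambda-\Lambda|\le C\,s^{3-\tau}
\label{thm1}
\end{equation}
\emph{whenever $s\le s_0$ and $q$ lies in an allowed band with $|\sin2\gamma|\ge d_0$.}

\medskip
The size of $\Lambda$ is illustrated by independent spacings with $u_n=0$. In that case
\[
\Lambda=\frac{\beta^2}2\,\frac{1-|\chi|^2}{|1-\chi|^2},\qquad \chi=e^{2i\gamma}\av{e^{2iq\Delta_0}},
\]
which is of order $s^2/(\sin^2\gamma+\kappa^2)$. Thus (\ref{thm1}) corresponds to a relative error $s^{1-\tau}$ wherever correlations do not suppress $\Lambda$.

Let us turn to the energies excluded from Theorem~1. Until further notice we assume (H), take $\alpha=1/100$, and consider sequences of parameters with $s\to0$, passing to subsequences when convenient. Errors are measured against
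\[
\Omega=\frac{s^2}{|\sin^2\gamma|+\kappa^2+s^{4/3}} .
\]
We first need an estimate for $\beta\ll\kappa$, which implies $\beta\ll s^{2/3}$. In the plane-wave frame (\ref{Z}) gives $|Z_m|\lesssim\beta/\kappa$. Then (\ref{basic}) and (\ref{finite}) give
\begin{equation}
|\lambda-\Lambda_0|\lesssim\beta^3\ell^2,\qquad \ell=R+1/\kappa,
\label{born}
\end{equation}
at every energy, gaps included.

We claim that $\lambda=\Lambda+o(\Omega)$ as soon as
\begin{equation}
\sin^2\gamma\gg s^{4/3}\qquad\text{and}\qquad|\cos\gamma|+\kappa\gg s^2 .
\label{generic}
\end{equation}
There are three cases.

Suppose first that $\kappa\le s^{1/10}$ and $|\sin\gamma|\gg\kappa$. We use the Bloch frame, where $\Omega\asymp\epsilon^2$ and $\epsilon^2\ll|\sin\gamma|$. Before the multiplication by $e^{2iqh_n}$, each $y^{(l)}$ equals its part $\hat y^{(l)}$ linear in the disorder, plus $O(\epsilon\sqrt\kappa+\epsilon^2)$. The coefficients of the $\zeta_j$ in $\hat y^{(l)}$ have absolute sum $O(\epsilon)$. The random parts of all phases in (\ref{avg}), including $2qh_n$, are linear forms in $O(R)$ of the $\zeta_j$ with coefficients $O(\sqrt\kappa)$. Independence and the bound $|\av{\zeta e^{ix\cdot\zeta}}|\lesssim|x|$ therefore allow $p_1=\epsilon\sqrt\kappa+\epsilon^2$.

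In the sums over $j$, replacing $y$ by $\hat y$ and the phases by their means costs $O(R^2\epsilon^2\sqrt\kappa+R\epsilon^3)=o(\epsilon^2)$. The covariances of the $\hat y$ are absolutely summable, so we may take $p_2=\epsilon^2$. By (\ref{dm}) and (\ref{generic}), $d_1\gg\kappa+\epsilon^2$, $d_2\gtrsim\kappa$ and $d_2\gg\epsilon^2$. Hence $Z_1,Z_2\to0$ and $p_1^2/d_1=o(\epsilon^2)$, and (\ref{basic}) gives $\lambda=\B[r]+o(\epsilon^2)$. The same estimates in (\ref{finite}) show that both $\B[r]$ and $\B[r']$ equal the right-hand side of (\ref{hit}) up to $o(\epsilon^2)$, because the linear part of $r_n'$ is $\bar V_n/(2\sin\gamma)$. This proves the claim in the first case, and with it the validity of (\ref{hit}) in that range.

In the other two cases, namely $|\sin\gamma|\lesssim\kappa\le s^{1/10}$ and $\kappa>s^{1/10}$, one has $\beta\ll\kappa$. Since $\cos\gamma+i\delta=e^{iq}(1-i\beta)$ and $|\delta-\sin\gamma|\le\beta$, we have $|e^{i\gamma}-e^{iq}|\le2\beta$ and $|\rho-1|\le2\beta/|\sin\gamma|$. Comparing (\ref{finite}) for $\Lambda$ and for $\Lambda_0$, and using (\ref{born}), we obtain
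\[
|\lambda-\Lambda|\lesssim\beta^3\ell\,\big(\ell+1/|\sin\gamma|\big).
\]
In the second case $\ell\lesssim1/\kappa$ and $\Omega\asymp\beta^2/\kappa$, so the ratio of this bound to $\Omega$ is $O(\beta/|\sin\gamma|)=o(1)$. In the third case $\ell\lesssim s^{-1/10}$, $\beta\le s^{19/20}$ and $\Omega\gtrsim\beta^2s^{1/10}$, so the ratio is $O(s^{1/12})$. The claim follows.

The first condition in (\ref{generic}) fails near the band edges, where $|\sin^2\gamma|\lesssim s^{4/3}$. If $\beta\ll\kappa$ there, then $\Omega\asymp\beta^2/\kappa$ and (\ref{born}) already gives $\lambda=\Lambda_0+o(\Omega)$. For $\beta\gtrsim\kappa$, let $\varsigma$ be the sign of $\cos\gamma$ and put $\epsilon=s^{1/3}$, so that $\Omega\asymp\epsilon^2$. We shall exhibit frames in which
\begin{equation}
\varsigma T_n=\exp\big(x_nX+\mathcal A+\dots\big).
\label{near}
\end{equation}
Here $X$ is a fixed matrix, $x_n=O(\epsilon)$ is a scalar filtered sequence, and $\mathcal A=O(\epsilon^2)$ is deterministic. The dots stand for terms $o(\epsilon^2)$ and for centred filtered terms whose coefficients have absolute sum $o(\epsilon)$.

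We treat the whole of (\ref{near}) as a kick, with $\phi_n=0$, and identify each matrix with the first-order differential operator that it generates. Expand $z_1^m-z_0^m$ and the increment of $\ln|\psi^-|$ to second order, and apply (\ref{avg}) to the linear terms. The local term $\frac12\av{x_0^2}X^2$ and the correlation terms $\sum_{j\ge1}\av{x_0x_{-j}}X^2$ add up, with the result
\begin{equation}
\av{\mathcal Lz^m}=o(\epsilon^2),\quad \lambda=\av{\mathcal L\ln|\psi^-|}+o(\epsilon^2),\quad
\mathcal L=\mathcal A+\tfrac12S_x(0)X^2 .
\label{gen}
\end{equation}
Both averages involve only the moments $Z_m$.

If $\beta\asymp\kappa$, then $|\delta|\lesssim\kappa\asymp\epsilon^2$ and $b_n=O(\kappa^{3/2})$. Equation (\ref{mid}) is then of the form (\ref{near}), with $x_nX=q\Delta_nJ$ and $\mathcal A=\varsigma(\delta J+\beta Y)$. With $D_0=q^2S_\Delta(0)\asymp\kappa$, Eq.~(\ref{gen}) reads
\[
2(mD_0-i\varsigma\delta)Z_m+i\varsigma\beta\,(Z_{m-1}+Z_{m+1})=o(\kappa),\qquad
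\lambda=\varsigma\beta\Re(iZ_1)+o(\kappa).
\]
In the limit, $(i\varsigma)^mZ_m$ obeys the recurrence of the modified Bessel functions of order $m-i\varsigma\delta/D_0$ and argument $\beta/D_0$. Its bounded solutions are multiples of $I$, and $Z_0=1$. Therefore
\begin{equation}
\lambda=\beta\,\Re\frac{I_{1-i\delta/D_0}(\beta/D_0)}{I_{-i\delta/D_0}(\beta/D_0)}+o(\Omega).
\label{bessel}
\end{equation}

If $\beta\gg\kappa$, then $s^{2/3}\ll\beta$ and $|\delta|/\beta\to1$. Let $\varsigma'$ be the sign of $\delta$ and put $J_{1,2}=(J\pm\varsigma'Y)/2$. These matrices satisfy $J_1^2=J_2^2=0$ and $J_1J_2+J_2J_1=-1$. Conjugate (\ref{mid}) by $H_t$, where $t$ has the sign $\varsigma'$ and $e^{|t|}=(|\delta|+\beta)s^{-2/3}\to\infty$. This multiplies $J_1$ by $e^{-|t|}$ and $J_2$ by $e^{|t|}$. The middle factor of (\ref{mid}) then gives
\[
\mathcal A=\varsigma\varsigma'\big(s^{2/3}J_1+s^{-2/3}\sin^2\!\gamma\;J_2\big).
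\]
To leading order, both random factors are generated by $X=J_2$, so their commutator is $o(\epsilon^2)$. Their total coefficient is $e^{|t|}[q\Delta_n-(1+\varsigma'\cos q)b_n]$. By (\ref{ident}), $\beta(1+\varsigma'\cos q)=\varsigma\sin q+o(\beta)$. Hence (\ref{near}) holds with $x_n=-\varsigma s^{-2/3}V_n$, where $V_n$ is defined by (\ref{hit}) with $e^{i\gamma}=\varsigma$. Condition (H) ensures that $D_1=S_V(0)\asymp s^2$.

After a change of basis, $\mathcal L$ is the generator for the equation $-\psi''+W\psi=E\psi$, with $E=\sin^2\gamma$ and Gaussian white noise $W$ of intensity $D_1$. Take a limiting law of $z_0$ and sweep it onto the unit circle with the Poisson kernel. This leaves the $Z_m$ unchanged, so by (\ref{gen}) the resulting measure is stationary for the phase diffusion generated by the limit of $\mathcal L/\epsilon^2$. That diffusion has only one stationary law, because the noise vanishes at a single point and the drift does not vanish there. The second equation in (\ref{gen}) is then Khasminskii's formula \cite{Kha67} for the Lyapunov exponent of the white-noise problem. Inserting the known value of this exponent \cite{DG84,CLTT13}, we get
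\begin{equation}
\lambda=\Big(\frac{D_1}2\Big)^{1/3}\Re\frac{{\rm Ai}'(x)+i\,{\rm Bi}'(x)}{{\rm Ai}(x)+i\,{\rm Bi}(x)}+o(\Omega),
\quad x=-\Big(\frac2{D_1}\Big)^{2/3}\sin^2\gamma .
\label{airy}
\end{equation}

The second condition in (\ref{generic}) fails when $|\cos\gamma|+\kappa\lesssim s^2$. This forces $\beta\asymp1$, so the band-centre anomaly is confined to the low bands. We use the Bloch frame, but now include $e^{q\Delta_nJ}$ in the kick. Then $\epsilon\asymp s$ and $e^{i\phi_n}=e^{2i\gamma}=-e^{i\vartheta}$ with $\vartheta=O(s^2)$. From (\ref{kick}), the linear parts of $r_n$ and $\omega_n$ are
\[
\hat r_n=-\frac{i\bar V_n}{2\sin\gamma},\qquad
\hat\omega_n=\frac{2q\delta\,\Delta_n}{\sin\gamma}-2\rho b_n,
\]
and $\av{\omega_0}=\beta\rho\av{u_0\Delta_0}+O(s^3)$. Define
\begin{gather*}
A=S_{\hat r}(\pi),\qquad B=\sum_{j=-\infty}^\infty(-1)^j\av{\hat r_0\hat r_j},\qquad D=S_{\hat\omega}(0),\\
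\Gamma=\vartheta+\beta\rho\av{u_0\Delta_0}-2\Im\sum_{j\ge1}(-1)^j\av{\bar{\hat r}_0\,\hat r_{-j}} .
\end{gather*}
The odd moments tend to zero because $\chi_m\to-1$ for odd $m$. For even $m$, the quadratic terms of $k(z)^m$ that contain even powers of $z$ are
\[
-m^2\big(\tfrac12\omega^2+|r|^2\big)z^m+\tfrac12m(m-1)\,r^2z^{m-2}+\tfrac12m(m+1)\,\bar r^2z^{m+2}.
\]
By (\ref{avg}), the linear terms add the corresponding covariances at lags $j\ge1$, with the factor $(-1)^j$ for those of $r$ and $\bar r$. Stationarity therefore gives, up to $o(s^2)$,
\begin{equation}
[m(2A+D)-2i\Gamma]Z_m=(m-1)BZ_{m-2}+(m+1)\bar BZ_{m+2},\quad m=2,4,\dots
\label{rec}
\end{equation}
In the same way (\ref{lyap}) becomes
\begin{equation}
\lambda=\tfrac12\big[A-\Re(\bar BZ_2)\big]+o(\Omega).
\label{centre}
\end{equation}
We have $|B|\le A\lesssim s^2$, and $D\gtrsim s^2$ by (H). Solving (\ref{rec}) for $Z_m$ thus defines a uniform contraction on bounded sequences with $Z_0=1$. Its unique fixed point may be used in (\ref{centre}), and it gives $Z_2$ as a continued fraction.

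We have established the following classification.

\medskip\noindent{\bf Theorem 2.} \emph{Assume} (H). \emph{Let $q$, $U$ and $\sigma$ vary in any way such that $s\to0$ and $\sin^2\gamma\ge-Cs^{4/3}$ for a fixed $C$. Up to an error $o(\Omega)$, the inverse localization length is given by}
\begin{center}
\begin{tabular}{ll}
$\Lambda$, Eq.~(\ref{main}), & if $\sin^2\gamma\gg s^{4/3}$ and $|\cos\gamma|+\kappa\gg s^2$;\\[2pt]
Eqs.~(\ref{rec}) and (\ref{centre}), & if $|\cos\gamma|+\kappa\lesssim s^2$;\\[2pt]
Eq.~(\ref{airy}), & if $|\sin^2\gamma|\lesssim s^{4/3}$ and $\kappa\ll\beta$;\\[2pt]
Eq.~(\ref{bessel}), & if $|\sin^2\gamma|\lesssim s^{4/3}$ and $\kappa\asymp\beta$;\\[2pt]
$\Lambda_0$, Eq.~(\ref{L0}), & if $|\sin^2\gamma|\lesssim s^{4/3}$ and $\kappa\gg\beta$.
\end{tabular}
\end{center}
\emph{Every such sequence has a subsequence of one of these five types.}

\medskip
No energy of any allowed band is left out. Once $\kappa\gtrsim\beta$ the gaps are covered as well, since $\sin^2\gamma\ge-\beta^2$. For fixed $U$ the edge law changes from (\ref{airy}) to (\ref{bessel}) at $q\asymp\sigma^{-2/3}$, well inside the domain $q\sigma\ll1$. The Airy and Bessel scaling functions themselves are known from uncorrelated continuum models \cite{DG84,CLTT13}. What Theorem~2 adds is that the correlated KP chain reduces to them, with the stated parameters, and that no other regime occurs.

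Let us now see what happens to a transparency window as the energy increases. We return to the hypotheses of Theorem~1, take $u_n=0$, and choose a Bloch phase with $S_\Delta(2\gamma)=0$, so that (\ref{hit}) vanishes. Then $\sum_kg^\Delta_ke^{2i\gamma k}=0$ for the full filter. The kernel $-\sum_{j\ge0}e^{2i\gamma j}g^\Delta_{k+j}$ therefore decays rapidly in both directions, and it defines a filtered sequence $f_n$ with
\[
\Delta_n=e^{2i\gamma}f_{n+1}-f_n .
\]
Expand $\bar r_n'=-(\beta e^{i\gamma}/\sin\gamma)\,[q\Delta_n+iq^2\Delta_n^2+O(\kappa^{3/2})]$ and use the identity
\[
\Delta_n\bar E_n=f_{n+1}\bar E_{n+1}-f_n\bar E_n+(\Delta_n+f_n)(1-e^{2iq\Delta_n})\bar E_n .
\]
The first two terms telescope. Thus $\Lambda=\B[r'']$, where
\[
\bar r_n''=\frac{i\beta q^2e^{i\gamma}}{\sin\gamma}\,\Pi_n+O(\beta\kappa^{3/2}),\qquad \Pi_n=\Delta_n(\Delta_n+2f_n).
\]
Formula (\ref{finite}) applies to $r''$ after cutting both filters. Dropping the remainder and the random phases in it costs $O(R^2\beta^2\kappa^{5/2})$. Fix $\tau>0$ and take $\alpha<\tau/4$. Together with Theorem~1 this gives
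\begin{equation}
\lambda=\frac{U^2q^2}{8\sin^2\gamma}\,S_\Pi(2\gamma)+o(U^2q^2\sigma^4)
\qquad\text{for}\quad s^{1-\tau}\le\kappa\le s^\tau .
\label{window}
\end{equation}

The coefficient in (\ref{window}) is positive under a simple condition. For a pair of frequencies with $\xi_1+\xi_2=-2\gamma$, the symmetrized kernel of $\Pi_n$ has modulus $|\sin\gamma|/|2\sin(\xi_1/2)\sin(\xi_2/2)|\ge|\sin\gamma|/2$. The variance of a quadratic form in the $\zeta_j$ is at least a constant times its Gaussian value, because the squared components of $\zeta_j$ have positive variance. Hence
\[
S_\Pi(2\gamma)\gtrsim\int_{-\pi}^{\pi}S_\Delta(\xi)\,S_\Delta(2\gamma-\xi)\,d\xi .
\]
Whenever this integral is positive, $\lambda\asymp U^2q^2\sigma^4$. At fixed $U$ and small $\sigma$, localization inside the window thus becomes \emph{stronger} with increasing energy, throughout the range $\sigma^{-1/2}\ll q\ll\sigma^{-1}$ apart from arbitrarily small powers. Fourth-order localization in windows is known for weak continuous potentials \cite{Tes02,Lug09}, where it comes from higher powers of the potential. The term (\ref{window}) is only of second order in $U$.

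At still higher energies the window disappears. Assume (H), fix $U$ and $\sigma$, which need not be small, and let $q\to\infty$. By (\ref{born}), $q^2(\lambda-\Lambda_0)\to0$. Each term of (\ref{L0}) with $k\ne0$ tends to zero by the Riemann--Lebesgue lemma, since $a_k-a_0$ is a nonzero linear form in the $\zeta_j$. After $u_0$ and $u_k$ are expanded by (\ref{filter}), the average factorizes over the $\zeta_j$. At least $|k|-O(1)$ of the factors are characteristic functions whose modulus is bounded away from one, so the terms decay exponentially in $k$, uniformly for large $q$. Therefore, whatever the correlations,
\begin{equation}
\lim_{q\to\infty}8q^2\lambda=\av{(U+u_0)^2}.
\label{high}
\end{equation}

In conclusion, we have shown that the inverse localization length of the correlated KP model is the structure factor (\ref{main}), with an error controlled uniformly over all bands and for any ratio of the spacing fluctuations to the wavelength. Formula (\ref{hit}) is its linearization. Under (H), the remaining band energies are described by the four other cases of Theorem~2. Windows designed from the binary correlators fill according to (\ref{window}) and close according to (\ref{high}). Our proofs require filtered disorder with a rapidly decaying kernel, so they do not cover power spectra with jumps. They also do not cover the interior of gaps that are much wider than the edge region.

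\end{document}
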